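# A short proof of the Casel–Schmid bounds for regular path queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casel and Schmid showed that the product graph gives conditionally optimal algorithms for regular path queries, that it enumerates answers with linear delay, and that sublinear delay is possible in three settings. We derive all four enumeration results from two elementary lemmas. The proof uses no strongly connected components, search trees or synchronised enumerators. It also removes a logarithmic factor and gives a full trade-off between preprocessing and delay. We include short proofs of the optimality statements, and a reduction that answers their open question negatively for combinatorial algorithms, under one of their own hypotheses.

## 1. The theorem and previous work

### Model

We use the model of Casel and Schmid [CS]: a word RAM and a fixed alphabet Σ. A *database* D is a directed graph with a set E of Σ-labelled arcs, stored as one adjacency list per vertex and letter. After a linear-time renaming, its vertices are 1, …, n in their given order.

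Write m = max(n, |E|). Let Δ and d̄ be the maximum and average number of out-neighbours, each replaced by 1 if smaller. Thus m = Θ(n d̄).

A *query* q is a regular expression, of length ℓ. Its answer set q(D) consists of the pairs (u,v) such that some path from u to v, not necessarily simple, spells a word of q. Put **M = ℓm**.

An enumeration algorithm preprocesses its input and then outputs each answer once. Its *delay* bounds the time before the first output, between outputs, and after the last. It is *sorted* if the output order is lexicographic, and *semi-sorted* if the first coordinates are nondecreasing.

An *approximation* is a subset of q(D) with the same projection as q(D) onto each coordinate. A *restricted query* is a union of terms of the form X, XY, X⁺ or X\*, where X and Y are unions of letters.

### Statement

The main results of [CS] are spread over several statements. Their longest proofs concern the enumeration algorithms, which we collect in Theorem 1. All other results announced in their introduction are covered by Theorem 2.

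**Theorem 1.**

**(a)** For every integer 1 ≤ k ≤ M, sorted enumeration is possible with preprocessing O(kM) and delay O(M/k). In particular, it is possible:

- (i) with delay O(ℓm), no preprocessing, and O(1) time per database update;
- (ii) with preprocessing O(ℓ² d̄ m) and delay O(n).

**(b)** An approximation can be enumerated with preprocessing O(ℓm) and delay O(1).

**(c)** For restricted queries, semi-sorted enumeration is possible with preprocessing O(ℓm) and delay O(ℓΔ).

### Previous results

Parts (a)(i) and (b) are Theorems 6.1 and 7.5 of [CS]. Their Theorem 7.1 is (a)(ii) with an extra factor log(d̄ℓ) in the preprocessing. Their Corollary 7.3 removes this factor, but gives up sortedness and uses quadratic space. Their Theorem 7.10 states (c) with ℓ² in place of ℓ. I know of no later, simpler proof of these statements.

The closest later work is by Abo Khamis, Kara, Olteanu and Suciu [AKOS]; see also [A+]. They propagate capped lists of reachable vertices through the product graph. These lists are unordered and need membership tests, and the resulting bounds concern total time rather than delay.

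For paths of length two, the trade-off in (a) is due to Kara et al. [KNOZ]. For paths of fixed length r, Deep, Hu and Koutris [DHK] obtain delay O(m^c) after preprocessing O(m^{2−c/(r−1)}). Part (a) needs preprocessing O(m^{2−c}) for every fixed query.

### What is new

Our two tools are known, and we prove both in full.

- Lemma 1 is Cohen's pruned reverse search for reachability sketches [Co, CDPW], run with the given vertex order instead of a random order.
- Lemma 2 is the standard buffering argument of enumeration complexity [CaSt].

The idea of letting stored answers pay for a search is already in [CS] and [DHK]. What is new is that these two tools replace the machinery of the two long proofs in [CS].

| Result | Proof in [CS] | Proof here |
|---|---|---|
| (a)(ii) | Tarjan's algorithm, the condensation graph, a topological order, and merging of capped AVL trees | Plain searches that append to lists. The case k = 1 also gives (a)(i) and (b). |
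| (c) | A union lemma that synchronises several enumerators, a separate buffered algorithm for XY, and an enumerator for closures cited from [CFNS] | Run the naive algorithms one after another and count their steps. |

The proof yields the log-free sorted bound and the general trade-off at no extra cost. These, and the lower bound in Theorem 3, are new to my knowledge.

## 2. Two lemmas

Thompson's construction [Th] turns q, in time O(ℓ), into an equivalent automaton with O(ℓ) states and transitions. It has one initial state p₀ and one final state p_f, and may have empty transitions.

The *product graph* G has a node (u,p) for each vertex u and state p. It has an arc (u,p) → (v,p′) whenever an arc u → v and a transition p → p′ carry the same letter. It also has an arc (u,p) → (u,p′) for every empty transition p → p′. Both G and its reverse can be built in time O(M).

Put s_u = (u,p₀) and t_v = (v,p_f). For a node x of G, let

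R(x) = { v : x reaches t_v }.

A path in G is a path in D together with a run of the automaton on its label. Hence (u,v) ∈ q(D) if and only if v ∈ R(s_u). We call R(s_u) *row u*.

All marks, such as "visited", are time stamps in an array. Incrementing a counter therefore clears them in constant time.

**Lemma 1 (prefixes).** For k ≥ 1, in total time O(kM) one can compute, for every node x, the increasing list L(x) of the k smallest elements of R(x), or of all its elements if there are fewer than k.

*Proof.* Start with empty lists. Call a node *full* if its list has k entries.

> For v = 1, …, n: if t_v is not full, search backwards from t_v through non-full nodes, and then append v to the list of every visited node.

We claim that after round v, each L(x) holds the k smallest elements of R(x) ∩ {1,…,v}, or all of them if there are fewer. By induction, it suffices to show that round v visits exactly the non-full nodes that reach t_v.

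It clearly visits no others. Conversely, let x be such a node, and let y lie on a path from x to t_v. Then R(y) ⊆ R(x), so the induction hypothesis gives |L(y)| ≤ |L(x)| < k. The whole path is therefore non-full, and x is visited.

A visit to x costs O(1 + indegree(x)) and lengthens L(x), so it happens at most k times. Summing over x gives O(kM). ∎

**Lemma 2 (pacing).** Let δ ≥ 1 be a known integer. Suppose a terminating program appends items to an initially empty list, and at every moment

steps taken ≤ δ(j + 1), where j is the current length of the list. (∗)

Then the final list can be enumerated, in order, with delay O(δ).

*Proof.* In stage i = 1, 2, …, run the program for 2δ more steps, or until it halts. Then output the i-th item, or stop if there is none. If the program has not halted, (∗) gives j ≥ 2i − 1 ≥ i, so the item exists. Thus we stop only after the complete list has been output. ∎

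Lemma 1, for any k, tells us which rows are nonempty. We list these rows during preprocessing and apply Lemma 2 to each in turn. Each produces an output, so the gap between two outputs spans at most the end of one row and the start of the next. Consequently:

> To obtain semi-sorted delay O(δ), it suffices to give a program that lists one row without repetitions and satisfies (∗).

If the program lists the row in increasing order, the enumeration is sorted.

## 3. Proof of Theorem 1

**(a)** Preprocess by Lemma 1. The program for row u is:

1. Copy L(s_u). If it has fewer than k entries, halt.
2. Search G from s_u. Then, for v = max L(s_u) + 1, …, n, append v if t_v was reached.

This lists the row in increasing order. During step 1, the program has taken O(j+1) steps. During step 2, it has taken O(M) steps, and j ≥ k. So (∗) holds with δ = O(M/k).

For (i), take k = 1 and do the preprocessing within the first delay. No auxiliary data then has to be maintained under updates.

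For (ii), take k = ⌈M/n⌉ = O(ℓd̄).

**(b)** Lemma 1 with k = 1 gives, for each u, the least f(u) such that (u,f(u)) ∈ q(D), if one exists. Apply it also to the reverse of G, with the roles of s and t exchanged. This gives, for each v, the least g(v) such that (g(v),v) ∈ q(D), if one exists.

The pairs (u,f(u)) and (g(v),v) form an approximation. Store them in a list, omitting (g(v),v) when f(g(v)) = v, since it is then already present. Output the list.

**(c)** In time O(M), find Δ and the nonempty rows, and write each X and Y as a subset of Σ.

To *scan X at w* is to read the adjacency lists of w for the letters of X. A scan costs O(Δ) and meets each vertex at most |Σ| = O(1) times. To *report* a vertex is to append it to the current row and mark it, unless it is already marked. These marks are shared by all terms.

The program for row u treats the terms one after another, in the naive way.

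- **X:** scan X at u, reporting each vertex met.
- **XY:** scan X at u. For each w met, scan Y at w, reporting each vertex met in this inner scan.
- **X⁺ or X\*:** run a breadth-first search from u along X-arcs, reporting each vertex met in a scan. For X\*, report u first.

This lists the row without repetitions. Stop the program at any moment, and let j be the length of the list. Every vertex reported so far, by any term, is one of these j vertices. Therefore:

- A term XY has made one outer scan and O(Δ) inner scans. Each inner scan has cost O(j+1), because it reports every vertex it meets and meets each only O(1) times.
- Any other term has made at most j+1 scans, namely at u and at reported vertices. Each has cost O(Δ).

Each term has thus used O(Δ(j+1)) steps. There are at most ℓ terms, so (∗) holds with δ = O(ℓΔ). ∎

## 4. Optimality

The remaining results of [CS] also concern the following tasks.

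- *Boole:* decide whether q(D) is nonempty.
- *Test:* decide whether a given pair belongs to q(D).
- *Witness:* find an answer, if there is one.
- *Eval* and *Count:* compute q(D) and its size OUT, respectively.

An *update* inserts or deletes an arc or an isolated vertex. The notation O_q hides an arbitrary function of ℓ.

The hypotheses are those of [CS], each asserted for every ε > 0.

- **OV.** Given sets A, B of N vectors in {0,1}^h, one cannot decide in time O(N^{2−ε} poly(h)) whether some x ∈ A and y ∈ B are orthogonal.
- **BMM.** No combinatorial algorithm multiplies N × N Boolean matrices in time O(N^{3−ε}).
- **SBMM.** Boolean matrices, given by their 1-entries, cannot be multiplied in time linear in the number of 1-entries of the input and output.
- **OMv.** An N × N Boolean matrix cannot be multiplied by N vectors arriving online in total time O(N^{3−ε}).

As in [CS], bounds under BMM apply only to "combinatorial" algorithms. This is an informal notion that excludes algebraic fast matrix multiplication.

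We use two published results.

- A combinatorial O(N^{3−ε}) algorithm for detecting a triangle in an N-vertex graph refutes BMM [VW].
- If Boolean matrices can be multiplied in time O(N^ω), with ω ≥ 2, then transitive closure can be computed in time O(N^ω) [Mu].

**Theorem 2 (Casel–Schmid).** Boole, Test and Witness can be solved in time O(ℓm). Eval and Count can be solved in time O(ℓnm), and also in time O((ℓn)^ω). For every ε > 0, each bound below is impossible under the indicated hypothesis.

| | Task | Bound | Hypothesis |
|---|---|---|---|
| 1 | Boole, Test, Witness | O(m^{2−ε} + ℓ²) or O(m² + ℓ^{2−ε}), even if m = O(n) | OV |
| 2 | Boole, Test, Witness | O(n^{3−ε} + ℓ^{3−ε}) | BMM |
| 3 | Eval | O_q(n^{3−ε}) | BMM |
| 4 | Eval | O_q(m + OUT) | SBMM |
| 5 | Count | O_q(m^{2−ε}) | OV |
| 6 | Enumeration | preprocessing O_q(n^{3−ε}), delay O_q(n^{1−ε}) | BMM |
| 7 | Enumeration | preprocessing O_q(m), delay O_q(1) | SBMM |
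| 8 | Enumeration | any preprocessing, update time and delay O_q(n^{1−ε}) | OMv |
| 9 | Enumeration | preprocessing O_q(n^{3−ε}), update time and delay O_q(n^{2−ε}) | BMM |

Lines 1 and 2 also apply to the sum of preprocessing and delay of an enumeration. Lines 3–7 hold already for q = aa. Lines 8 and 9 also hold for approximations.

Since mℓ ≤ max(m,ℓ)² and m = O(n²), lines 1 and 2 each exclude time O((ℓm)^{1−ε}). Likewise, lines 3 and 5 exclude O_q((nm)^{1−ε}).

The reductions below are those of [CS], streamlined around one construction. I claim no new idea for them.

*Proof.* **Upper bounds.** Test is one search in G, and Theorem 1(b) solves Boole and Witness. For Eval and Count, search from every s_u, or compute the transitive closure of G.

**Preliminaries.** Assume ε < 1. Boole and Test reduce to each other as follows. Add vertices s and t and a new letter #, and use the query #q#. Add #-arcs s → u and v → t, either for all old vertices u, v (Boole to Test) or for the given pair only (Test to Boole). Sizes change by constant factors, and sparsity is preserved. A witness, or the first output of an enumeration, also decides Boole.

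For Boolean matrices A₁, …, A_r of compatible dimensions, let D(A₁,…,A_r) have vertex layers 0, …, r. It has an a-arc from vertex i of layer b−1 to vertex j of layer b whenever A_b[i,j] = 1. Then

the answers to a^r are exactly the 1-entries of A₁⋯A_r. (†)

Also, a simple graph with adjacency matrix A has a triangle exactly when A³[i,i] = 1 for some i.

**Line 1.** For each x ∈ A, take a separate path of h steps. Step i has an arc labelled 0, and also an arc labelled 1 if x_i = 0. The words of length h on this path are exactly the vectors orthogonal to x. Let q be the union of the words in B. Then Boole solves OV, with m = O(n) = O(|A|h) and ℓ = O(|B|h).

For the first time bound, split B into O(N^{ε/2}) groups of size O(N^{1−ε/2}). For the second, split A instead. Each group costs O(N^{2−ε}h²), so the total is O(N^{2−ε/2}h²).

**Line 2.** Let A be an N × N adjacency matrix. In D(A,A,A), add a-arcs i → i+1 within layers 0 and 3. Consider a path from vertex 1 of layer 0 to vertex N of layer 3. If it leaves layer 0 at i and enters layer 3 at j, its length is N + 2 + i − j. Testing this pair with the query a^{N+2} therefore detects a triangle, and n, ℓ = O(N).

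**Lines 3–7.** Lines 3 and 4 follow from (†) for D(A,B), omitting isolated vertices in the sparse case.

For line 5, write the two sets of vectors as the rows of A and the columns of B. Then m = O(Nh), and an orthogonal pair exists exactly when aa has fewer than N² answers.

Lines 6 and 7 follow from lines 3 and 4 by running the enumeration to its end, using OUT ≤ n² for line 6.

**Lines 8 and 9.** For OMv, preprocess the empty database with the query aa. Build D(A,x) by O(N²) updates, where x is a column vector. Replacing x and reading off Ax takes O(N) updates and delays. The total time is O(N^{3−ε}).

For triangles, let e_i be the i-th unit column vector. By (†), a⁵ has an answer on D(e_iᵀ,A,A,A,e_i) exactly when A³[i,i] = 1. Passing from i to i+1 takes four updates. One preprocessing and O(N) updates and delays therefore detect a triangle, in time O(N^{3−ε}).

In both constructions all answers have the same second coordinate, so the only approximation is q(D) itself. ∎

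### The open question

Question 6.4 of [CS] asks whether linear preprocessing and delay O(n) are possible for every fixed query. The construction (†) rules this out for combinatorial algorithms once its outer layers are made small. Unbalanced triangle instances have been used for other enumeration lower bounds, notably by Bringmann and Carmeli [BC].

**Theorem 3.** Assume BMM, and let 0 ≤ γ < 1 and ε > 0. No combinatorial algorithm enumerates the answers to aaa, in any order, with preprocessing O(n^{2+γ}) and delay O(n^{2−γ−ε}).

*Proof.* Decreasing ε if necessary, assume γ + ε ≤ 1. Let A be the adjacency matrix of a simple N-vertex graph, and put k = ⌈N^{γ+ε/2}⌉. Split the vertices into O(N/k) blocks of size at most k.

For each block I, run the supposed algorithm on D(A,A,A) with layers 0 and 3 restricted to I. This database has O(N) vertices and is built in time O(N²). By (†), its answers are the 1-entries of A³ in I × I, so there are at most k² of them.

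The graph has a triangle exactly when some run outputs a diagonal entry. The total time is

O( (N/k) · (N^{2+γ} + k² N^{2−γ−ε}) ) = O(N^{3−ε/2}),

which refutes BMM. ∎

Since m = O(n²), the case γ = 0 excludes delay O(n), and even delay O(m^{1−ε}), after linear preprocessing. This single static bound implies both data-complexity lower bounds under BMM in Table 2 of [CS], including the one that assumes fast updates.

More generally, for 0 ≤ c < 1/2, preprocessing O(m^{1+c}) does not allow delay O(m^{1−c−ε}). Under BMM, the exponent of the delay in Theorem 1(a) is therefore optimal in this range among combinatorial algorithms. Theorem 3 does not settle the question for algorithms that use fast matrix multiplication.
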